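\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sg}{\operatorname{sg}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Energy transport with general conductivity]{Existence analysis for a
simplified energy-transport model with general thermal conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simplified energy-transport model of J\"ungel, Pinnau, and R\"ohrig is studied
in any space dimension for thermal conductivities that depend on the density and the
temperature. Global generalized solutions are constructed without any growth or
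nondegeneracy condition in the density. For a class of conductivities containing the
Wiedemann--Franz law and all those treated by these authors, weak solutions exist for
large data and are bounded uniformly in time. For Lipschitz boundary data, a
time-independent positive lower bound and the uniqueness of positive bounded
solutions are proved. In the Wiedemann--Franz case, the lower bound requires the
ratio of the extreme prescribed temperatures to be less than $e^{2\pi}\approx 535$.
Its proof shows that the density is a Muckenhoupt weight. Finally, examples show
that vacuum and blow-up can occur in finite time for other conductivities.
\end{abstract}

\maketitle


\section{Introduction}

Energy-transport models describe the flow of electrons in a semiconductor together
with their temperature \cite{Jue09}. J\"ungel, Pinnau, and R\"ohrig \cite{JPR13}
obtained from the hydrodynamic equations a simplified model in which the temperature
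adjusts instantaneously to the density. Their simulations use the Wiedemann--Franz
conductivity, which is proportional to the product of density and temperature, but
their existence theorem excludes any dependence on the temperature. The aim of this
paper is to remove this restriction and to obtain bounds that do not deteriorate
in time.

The electron density $n$, the temperature $\theta$, and the potential $V$ solve
\begin{align}
  \pa_t n-\diver J&=0,\qquad J=\na(n\theta)+n\na V, \label{1.n}\\
  \diver(\kappa(n,\theta)\na\theta)&=\frac n\tau(\theta-\theta_L(x)), \label{1.t}\\
  -\lambda^2\Delta V&=n-D(x) \label{1.v}
\end{align}
in $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\R^d$, $d\ge1$. The lattice
temperature $\theta_L$, the doping profile $D$, and the constants $\tau,\lambda>0$
are given. The boundary is the disjoint union of the contacts $\Gamma_D$ and the
insulating part $\Gamma_N$, with outer normal $\nu$, and we prescribe
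\begin{equation}\label{1.bc}
\begin{aligned}
  &(n,\theta,V)=(n_D,\theta_D,V_D)\ \mbox{ on }\Gamma_D,\qquad
  n(0)=n_I\ \mbox{ in }\Omega,\\
  &\na n\cdot\nu=\na\theta\cdot\nu=\na V\cdot\nu=0\ \mbox{ on }\Gamma_N.
\end{aligned}
\end{equation}

Let us first recall what is known. Theorem 1 of \cite{JPR13} provides bounded weak
solutions if $\kappa=\kappa(n)$ is $C^1$, positive for $n>0$, and
\begin{equation}\label{1.old}
  \kappa(n)\ge cn\ \mbox{ for large }n,\qquad
  \mbox{either }\inf\kappa>0\ \mbox{ or }\ \kappa(n)=n\mbox{ for small }n.
\end{equation}
The upper bound for $n$ grows exponentially in time. A positive lower bound, which
decays exponentially, is obtained in the second alternative. Uniqueness is shown
under a priori conditions on the gradients, including $\na\theta\in L^\infty$, which
cannot be expected for mixed boundary conditions. We know of no stronger large-data
result for \eqref{1.n}--\eqref{1.bc}. Liu, Li, and Wang \cite{LLW16} treated smooth
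solutions of a simplified model in three dimensions near a steady state. For systems
with a parabolic energy equation, global weak solutions were found for uniformly
positive definite diffusion matrices \cite{DGJ97} and, without electric field, for
degenerate ones \cite{FJSZ21,ZaJu15}. These works rely on entropies that contain the
temperature. Such functionals are not available here, since \eqref{1.t} gives no
control of $\pa_t\theta$.

Our approach has two ingredients. First, we choose an entropy that depends on the
density only and is adapted to $\kappa$. It controls the integral of
$\kappa(|\na\log n|^2+|\na\theta|^2)$. With this information, the degenerate equation
\eqref{1.t} determines $\theta$ uniquely from $n$, so that $\theta$ inherits
compactness in time from $n$.

The second ingredient concerns positivity. For $\kappa=n\theta$, equation \eqref{1.n}
formally becomes
$$
  \pa_tn-\diver(\theta\na n+n\na V)
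  =\frac{n(\theta-\theta_L)}{\tau\theta}-\frac n\theta|\na\theta|^2 .
$$
As observed in \cite{JPR13}, the last term has the right sign for an upper bound.
It has the wrong sign for a lower bound, and \eqref{1.t} degenerates exactly where
$n$ becomes small. We test \eqref{1.t} with a function built from the solution of
a Riccati equation and obtain local estimates for $1/n$. They imply that $n(t)$ is a
Muckenhoupt $A_2$ weight. Then $\theta(t)$ is H\"older continuous by the theory of
Fabes, Kenig, and Serapioni \cite{FKS82}, and the quadratic term is of lower order.

We set $\HH=\{u\in H^1(\Omega):u=0\mbox{ on }\Gamma_D\}$ and always assume:
\begin{itemize}
\item[(A1)] $\Omega$ is a bounded Lipschitz domain, $\Gamma_D$ has positive surface
measure, $D\in L^\infty(\Omega)$, $n_D,\theta_D,V_D\in L^2(0,T;H^1(\Omega))$,
$\pa_tn_D\in L^2(0,T;\HH')$, and
$$
  0<\underline n\le n_I,\,n_D\le\overline n,\qquad 0<m\le\theta_L,\,\theta_D\le M.
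$$
\item[(A2)] $\kappa$ is continuous on $[0,\infty)\times[m,M]$,
$\kappa(z,\theta)>0$ for $z>0$, and $\log\kappa(z,\cdot)$ is Lipschitz continuous,
uniformly in $z>0$.
\end{itemize}
The condition on $\pa_tn_D$ is not listed in \cite{JPR13}, but it is used there when
$n-n_D$ is taken as a test function. Otherwise (A1) asks less than \cite{JPR13}.
Assumption (A2) holds for all finite sums of products $a(z)b(\theta)$ with $a$
continuous and positive for $z>0$, and $b$ positive and Lipschitz.
The following conditions are imposed only where stated:
\begin{itemize}
\item[(A3)] There is one number $K\ge\overline n$ such that $\kappa(K,\cdot)$ is
nondecreasing and
$$
  \frac{K(M-m)}{\tau\kappa(K,m)}\le\frac{K-\sup D}{\lambda^2}.
$$
\item[(A4)] $V_D\in H^1(0,T;H^1(\Omega))\cap L^4(0,T;W^{1,4}(\Omega))$, and there is
$f_D\in L^2(\Omega_T)$ with $\int_\Omega\na V_D\cdot\na\phi\,dx=\int_\Omega f_D\phi\,dx$
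for all $\phi\in\HH$ and a.e.\ $t$.
\item[(A5)] $\theta_D,V_D\in L^\infty(0,T;W^{1,\infty}(\Omega))$, and
$\Omega\cup\Gamma_N$ is regular in the sense of Gr\"oger \cite{Gro89}: near each
boundary point, a bi-Lipschitz chart maps $\Omega$ to a half-ball and $\Gamma_D$ to
its flat face, to one half of that face, or to the empty set.
\end{itemize}

A {\em weak solution} is understood as in \cite{JPR13}: the functions $n-n_D$,
$\theta-\theta_D$, $V-V_D$ lie in $L^2(0,T;\HH)$, $\pa_tn\in L^2(0,T;\HH')$, $n\ge0$ is
bounded, $m\le\theta\le M$, $n(0)=n_I$, and \eqref{1.n}--\eqref{1.v} hold in $\HH'$
for a.e.\ $t$.

For arbitrary $\kappa$ we need a wider notion. A {\em generalized solution} consists
of $0\le n\in L^2(\Omega_T)$, $m\le\theta\le M$, and a solution
$V\in V_D+L^2(0,T;\HH)$ of \eqref{1.v} with $\sqrt n\,\na V\in L^2(\Omega_T)$ such that:
\begin{itemize}
\item[(G1)] $\chi(n)-\chi(n_D)$ and $\chi(n)(\theta-\theta_D)$ lie in $L^2(0,T;\HH)$
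for every Lipschitz function $\chi$ with compact support in $(0,\infty)$. This defines
$\na n$ and $\na\theta$ on $\{n>0\}$. The function
$\kappa(n,\theta)(|\na\log n|^2+|\na\theta|^2)$ is integrable on $\{n>0\}$, and
$\kappa(n,\theta)=0$ a.e.\ on $\{n=0\}$.
\item[(G2)] For a.e.\ $t$ and all $\phi\in\HH\cap L^\infty(\Omega)$ with
$\int_{\{n>0\}}\kappa(n,\theta)|\na\phi|^2dx<\infty$,
$$
  \int_{\{n>0\}}\Big(\kappa(n,\theta)\na\theta\cdot\na\phi
  +\frac n\tau(\theta-\theta_L)\phi\Big)dx=0 .
$$
\item[(G3)] $\Pi(t)=\int_0^tn\theta\,ds$ lies in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$ and
equals $\Pi_D(t)=\int_0^tn_D\theta_Dds$ on $\Gamma_D$. For a.e.\ $t$ and all
$\phi\in\HH\cap W^{1,4}(\Omega)$,
$$
  \int_\Omega(n(t)-n_I)\phi\,dx
  +\int_\Omega\Big(\na\Pi(t)+\int_0^tn\na Vds\Big)\cdot\na\phi\,dx=0 .
$$
\end{itemize}
If $\kappa$ grows at most quadratically in $n$, all Lipschitz functions in $\HH$
are admissible in (G2).

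\begin{theorem}[Existence for general conductivities]\label{thm.gen}
Let (A1), (A2), and one of (A3), (A4) hold. Then \eqref{1.n}--\eqref{1.bc} has a
generalized solution. Under (A3), it satisfies $n\le K$.
\end{theorem}

Since (A4) concerns only the applied potential, no condition on the growth or
degeneracy of $\kappa$ in the density remains. The next theorem is our main result.

\begin{theorem}[Bounded and positive solutions]\label{thm.bd}
Let (A1)--(A3) hold, and assume that
\begin{itemize}
\item[(a)] $\kappa(0,\cdot)>0$, or
\item[(b)] $\kappa(z,\theta)=\kappa_0z\theta^\beta$ for $0\le z\le n_*$, where
$\kappa_0,n_*>0$, $\beta\in\R$, and $\beta(1-\beta)\log^2(M/m)<4\pi^2$.
\end{itemize}
Then there is a weak solution with $0<n\le K$ a.e.\ and
$\log n\in L^2(0,T;H^1(\Omega))$. Assume in addition (A5) and, in case (b),
\begin{equation}\label{1.ratio}
  \beta(2-\beta)\log^2(M/m)<4\pi^2 .
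\end{equation}
Then there is a weak solution with $0<k_*\le n\le K$, where $k_*$ depends only on
$\Omega$, $\Gamma_D$, $\kappa$, $\tau$, $\lambda$, $m$, $M$, $\underline n$, $K$,
$\|D\|_{L^\infty}$, and the norms in (A5), but not on $T$.
\end{theorem}

Every conductivity satisfying \eqref{1.old} is covered. So is the Wiedemann--Franz
law $\kappa=\kappa_0n\theta$, for all data satisfying (A1), with
$$
  K=\max\Big\{\overline n,\ \sup D+\frac{\lambda^2(M-m)}{\tau\kappa_0m}\Big\}.
$$
For this law, \eqref{1.ratio} means $M/m<e^{2\pi}$, which allows for temperatures
between $4$\,K and $2000$\,K. For $\beta\le0$ and $\beta\ge2$, condition
\eqref{1.ratio} is void.

\begin{theorem}[Uniqueness]\label{thm.un}
Let (A1), (A2), (A5) hold, let $n_D\in W^{1,\infty}(\Omega_T)$, and let $\kappa$ be
locally Lipschitz on $(0,\infty)\times[m,M]$. Then there is at most one weak solution
with $\inf n>0$.
\end{theorem}

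In contrast to \cite[Theorem 2]{JPR13}, this applies to the solutions given by the
existence theorem. One may ask whether the two bounds of Theorem \ref{thm.bd} hold
for all conductivities of Theorem \ref{thm.gen}. They do not. We write $f\asymp g$ if
$f/g$ lies between positive constants.

\begin{theorem}[Vacuum and blow-up]\label{thm.ex}
Let $d=1$ and $|\gamma|>1$. There exist an interval $\Omega\ni0$, a time $T$, data, and
a conductivity satisfying (A4) and the assumptions of Theorem \ref{thm.un} such that
the weak solution with $\inf n>0$ exists on $(0,T')$ for each $T'<T$, and:
\begin{itemize}
\item[(i)] if $\gamma>1$, then $\kappa\asymp z^\gamma$, (A3) holds, and $n(0,t)\to0$
as $t\to T$;
\item[(ii)] if $\gamma<-1$, then $\kappa\asymp(1+z)^\gamma$ and $n(0,t)\to\infty$
as $t\to T$.
\end{itemize}
\end{theorem}

We leave open whether \eqref{1.ratio} is necessary for the lower bound, and whether
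the density is bounded for small constant conductivities, for which (A3) may fail.

Section \ref{sec.app} provides approximate solutions. Theorems
\ref{thm.gen}--\ref{thm.ex} are proved in Sections \ref{sec.gen}--\ref{sec.ex},
in this order.


\section{The approximate problem}\label{sec.app}

Integrals without a domain are taken over $\Omega$, and $\|\cdot\|_p$ is the norm of
$L^p(\Omega)$. The constants $c,C>0$ are independent of the small parameter $\eps>0$.

We use the following chain rule. Let $u=(u_1,\ldots,u_j)$ with
$u_i\in L^2(0,T;H^1(\Omega))\cap C^0([0,T];L^2(\Omega))$ and
$\pa_tu_i\in L^2(0,T;\HH')$. Let $\Psi$ have a Lipschitz gradient on a convex set
containing the range of $u$, and let $\varphi(x)$ be Lipschitz. If $\varphi=0$ on
$\Gamma_D$, or if $\na\Psi$ vanishes on a convex set containing the values of $u$ on
$\Gamma_D$, then
$$
  \frac d{dt}\int\Psi(u)\varphi^2=\sum_i\langle\pa_tu_i,\pa_i\Psi(u)\varphi^2\rangle .
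$$
Indeed, if $u$ is mollified in time, the time derivatives converge strongly in
$L^2(\HH')$ and the test functions weakly in $L^2(\HH)$. Note that
$n_D\in C^0([0,T];L^2(\Omega))$, since $n_D$ is bounded and $\zeta n_D$ has this
property for every $\zeta\in C_c^\infty(\Omega)$.

If (A3) holds, we set $\kappa_\eps=\kappa$. Otherwise, we set $K=2/\eps$ and
$$
  \kappa_\eps=(1-\zeta)\kappa+\zeta\,\frac{2\lambda^2M}{\tau},\qquad
  \zeta(z)=\min\{1,(\eps z-1)^+\}.
$$
For small $\eps$, the function $\kappa_\eps$ satisfies (A3), and it satisfies (A2)
uniformly in $\eps$. With $\hat z=\max\{z,\eps\}$, we replace \eqref{1.t} by
\begin{equation}\label{2.t}
  \diver(\kappa_\eps(w,\theta)\na\theta)=\frac w\tau(\theta-\theta_L),\qquad w=\hat n.
\end{equation}

\begin{lemma}\label{lem.app}
Problem \eqref{1.n}, \eqref{2.t}, \eqref{1.v}, \eqref{1.bc} has a weak solution with
$0\le n\le K$.
\end{lemma}

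\begin{proof}
{\em Step 1: The temperature equation.}
Fix $t$ and a measurable function $w$ with $\eps\le w\le K$. Freezing $\theta$ in
$\kappa_\eps$ and using the maximum principle and Schauder's theorem, we find a
solution $\theta\in\theta_D(t)+\HH$ of the equation in \eqref{2.t} with
$m\le\theta\le M$ and $\|\theta\|_{H^1}\le C_\eps(1+\|\theta_D(t)\|_{H^1})$.

Uniqueness follows from a classical truncation argument (see \cite{CaCh85}). Let
$\theta_1,\theta_2$ be such solutions, $\kappa_i=\kappa_\eps(w,\theta_i)$,
$\tilde\theta=\theta_1-\theta_2$, and $\sg_\delta(s)=\max\{-1,\min\{1,s/\delta\}\}$.
By Young's inequality and (A2),
\begin{equation}\label{2.sg}
  (\kappa_1\na\theta_1-\kappa_2\na\theta_2)\cdot\na\sg_\delta(\tilde\theta)
  \ge-\frac{(\kappa_1-\kappa_2)^2}{4\delta\kappa_1}|\na\theta_2|^2
  1_{\{|\tilde\theta|<\delta\}}\ge-C\delta\kappa_2|\na\theta_2|^2 .
\end{equation}
Testing with $\sg_\delta(\tilde\theta)$ and letting $\delta\to0$ gives
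$\int w|\tilde\theta|=0$. By uniqueness and weak compactness, the map
$(w,\theta_D(t))\mapsto\theta$ is continuous from $L^2\times H^1$ to $L^2$ and to $H^1$
with its weak topology.

{\em Step 2: The fixed point.}
Given $v\in L^2(\Omega_T)$, let $v_K=\min\{v^+,K\}$. Let $\theta(t)$ be the solution
from Step 1 with $w=\max\{v_K(t),\eps\}$; it is measurable in $t$ by the continuity just
shown. Let $V$ solve \eqref{1.v} with $v_K$ in place of $n$, and let $n$ solve the
linear problem
$$
  \pa_tn-\diver(\theta\na n)=\diver(v_K\na(\theta+V))
$$
with \eqref{1.bc}. Then $n$ is bounded in $L^2(0,T;H^1)\cap H^1(0,T;\HH')$
independently of $v$, so $v\mapsto n$ has a relatively compact range in
$L^2(\Omega_T)$. If $v_j\to v$, Step 1 and dominated convergence give
$\theta_j\to\theta$ in $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^1)$. This suffices to
pass to the limit in the linear problem. Hence the map is continuous and has a fixed
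point.

{\em Step 3: Bounds for $n$.}
The test function $\min\{n,0\}$ shows that $n\ge0$. Let $u=(n-K)^+$,
$u_l=\min\{u,l\}$, and $b=\kappa_\eps(K,\cdot)$. Following \cite{JPR13}, we test the
temperature equation with $u_l/b(\theta)$. Since $b'\ge0$,
$$
  -\int\na\theta\cdot\na u_l
  =\frac K\tau\int\frac{\theta-\theta_L}{b(\theta)}u_l
  -\int\frac{b'(\theta)}{b(\theta)}|\na\theta|^2u_l
  \le\frac{K(M-m)}{\tau b(m)}\int u .
$$
We let $l\to\infty$ and use the Poisson equation and (A3):
$$
  \frac12\frac d{dt}\int u^2\le-K\int\na(\theta+V)\cdot\na u
  \le K\Big(\frac{K(M-m)}{\tau b(m)}-\frac{K-\sup D}{\lambda^2}\Big)\int u\le0 .
$$
Thus $u=0$, and the truncation at $K$ is inactive.
\end{proof}


\section{Proof of Theorem \ref{thm.gen}}\label{sec.gen}

Let $(n,\theta,V)$ be the solution from Lemma \ref{lem.app}.

{\em Step 1: Estimates from the Poisson equation.} We claim that
\begin{equation}\label{3.L2}
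  \int_0^T\!\!\int\big(n^2+(1+n)|\na V|^2+|\na\Pi|^{4/3}\big)\le C .
\end{equation}
Under (A3), the first two terms are bounded since $n\le K$. Under (A4), we use the
$H^{-1}$ method (see \cite{FJSZ21,PiSc00}). By \eqref{1.v}, $W=V-V_D$ lies in
$H^1(0,T;\HH)$. Testing \eqref{1.n} with $W$ and writing $p_D=n_D\theta_D$, we find
\begin{align*}
  \frac{\lambda^2}2\frac d{dt}\int|\na W|^2
  &+\int(n\theta-p_D)\Big(\frac{n-D}{\lambda^2}-f_D\Big)+\int n|\na V|^2\\
  &=\int n\na V\cdot\na V_D-\int\na(p_D+\lambda^2\pa_tV_D)\cdot\na W .
\end{align*}
Since $\theta\ge m$ and
$n|\na V||\na V_D|\le\frac12n|\na V|^2+\delta n^2+C_\delta|\na V_D|^4$, Gronwall's lemma
bounds the first two terms in \eqref{3.L2}.

The approximate solution satisfies the identity in (G3) for all $\phi\in\HH$. We choose
$\phi=\operatorname{sign}(Z)\log(1+|Z|)$ with $Z=\Pi-\Pi_D\ge-C$. As
$|\int_0^tn\na Vds|^2\le m^{-1}\Pi\int_0^Tn|\na V|^2ds$, we obtain
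$$
  \int\frac{|\na Z|^2}{1+|Z|}
  \le C\int\Big(n+|Z|+|\na\Pi_D|^2+\int_0^Tn|\na V|^2ds\Big).
$$
Since $Z$ is bounded in $L^2(\Omega_T)$, H\"older's inequality completes the proof of
\eqref{3.L2}.

{\em Step 2: The entropy estimate.}
Let $a(z)=\kappa_\eps(\hat z,m)$, so that $\kappa_\eps(\hat n,\theta)\asymp a(n)$. We
claim that
\begin{equation}\label{3.XY}
  \int_0^T(X+Y)dt\le C,\qquad X=\int\frac{a(n)}{\hat n^2}|\na n|^2,\quad
  Y=\int a(n)|\na\theta|^2 .
\end{equation}
Define the continuous function $F$ by $F=0$ on $[\underline n,\overline n]$ and
$F'(z)=a(z)/\hat z^2$ elsewhere. Let $P$ be the projection of $\R$ onto $[1/l,l]$, where
$l=2\overline n/\underline n$. For $z\ge0$ and $y\in[\underline n,\overline n]$, set
$$
  \Psi(z,y)=\int_y^z\big(F(s)+P(s/y)-1\big)ds\ge0 .
$$
Both $\pa_z\Psi$ and $\pa_y\Psi=\frac12(1-P(z/y)^2)$ vanish for $z=y$. Therefore,
$$
  \frac d{dt}\int\Psi(n,n_D)
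  +\int J\cdot\Big(\omega\na n-P'\Big(\frac n{n_D}\Big)\frac{n\na n_D}{n_D^2}\Big)
  =\langle\pa_tn_D,\pa_y\Psi(n,n_D)\rangle,
$$
where $\omega=F'(n)+P'(n/n_D)/n_D$. Wherever $P'\neq0$, the density lies in a fixed
compact subset of $(0,\infty)$, and $P'=1$ where $\underline n\le n\le\overline n$.
Hence $\omega\asymp a(n)/\hat n^2$ and
$\|\na\pa_y\Psi(n,n_D)\|_2^2\le C(X+\|\na n_D\|_2^2)$. Let
$K_1=\max\{l\overline n,\sup D\}$ and $G(z)=\int_{K_1}^{\max\{z,K_1\}}sF'(s)ds$. Then
$$
  \int_{\{n>K_1\}}\omega n\na n\cdot\na V=\lambda^{-2}\int G(n)(n-D)\ge0,
$$
while $a(n)\le C$ on $\{n\le K_1\}$. Young's inequality, applied to all other terms,
gives
\begin{equation}\label{3.ent}
  \frac d{dt}\int\Psi(n,n_D)+cX
  \le C\big(Y+\|\na V\|_2^2+\|\na n_D\|_2^2+\|\pa_tn_D\|_{\HH'}^2\big).
\end{equation}
To estimate $Y$, we introduce the logarithmic cut-off
$$
  \chi_R(z)=\min\{1,(2-|\log z|/R)^+\},\qquad|z\chi_R'(z)|\le1/R .
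$$
For large $R$, $\theta-\chi_R(n)\theta_D\in\HH$ is a test function for \eqref{2.t}.
If $\eps<e^{-2R}$, it yields
$$
  Y\le CR^{-2}X+C_R\|\na\theta_D\|_2^2+C\|\hat n\|_1 .
$$
We fix $R$ so large that the term with $X$ can be absorbed in \eqref{3.ent}. This proves
\eqref{3.XY}.

{\em Step 3: Compactness of the density.}
By \eqref{3.XY}, the truncation $\max\{1/R,\min\{n,R\}\}$ is bounded in $L^2(0,T;H^1)$
for each $R$. By \eqref{3.L2}, it differs from $n$ by at most $C/R$ in $L^1(\Omega_T)$.
Thus the spatial mollifications of $n$ approximate $n$ in $L^1_{\rm loc}$, uniformly in
$\eps$. For a fixed mollifier, they are bounded in $W^{1,1}_{\rm loc}(\Omega_T)$, since
$\pa_tn=\Delta(n\theta)+\diver(n\na V)$. Together with the $L^2$ bound, this gives a
sequence $\eps_j\to0$ such that $n_j\to n$ in $L^1(\Omega_T)$ and a.e. From now on, $n$
denotes the limit. If $\kappa(0,\cdot)>0$, then $\log\min\{\hat n_j/\underline n,1\}$ is
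bounded in $L^2(0,T;\HH)$, and $n>0$ a.e. Otherwise $\kappa(0,\cdot)=0$ by (A2). In both
cases, the last condition in (G1) holds.

{\em Step 4: Compactness of the temperature.}
Let $E_j=X_j+Y_j$. Fix a time at which all equations \eqref{2.t} hold,
$n\in L^1(\Omega)$, and $n_j\to n$ a.e. Consider a subsequence with $E_j\le B$ at this
time. Then $\chi(n_j)$ and $\chi(n_j)\theta_j$ are bounded in $H^1(\Omega)$ for each $\chi$
as in (G1). Along a further subsequence, $\theta_j\to\vartheta$ a.e.\ on $\{n>0\}$. By weak
convergence, $\chi(n)-\chi(n_D)$ and $\chi(n)(\vartheta-\theta_D)$ lie in $\HH$, and
\begin{equation}\label{3.fin}
  \int_{\{n>0\}}\kappa(n,\vartheta)\big(|\na\log n|^2+|\na\vartheta|^2\big)\le CB .
\end{equation}
For $\phi$ as in (G2) and large $j$, the test function $\chi_R(n_j)\phi$ gives
$$
  \bigg|\int\chi_R(n_j)\Big(\kappa(n_j,\theta_j)\na\big(\chi_{2R}(n_j)\theta_j\big)
  \cdot\na\phi+\frac{n_j}\tau(\theta_j-\theta_L)\phi\Big)\bigg|
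  \le\frac{CB}R\|\phi\|_\infty .
$$
The coefficients converge boundedly a.e., and the gradients converge weakly in $L^2$.
Letting $j\to\infty$ and then $R\to\infty$, we see that $\vartheta$ satisfies the
identity in (G2).

Let $\vartheta_1,\vartheta_2$ be two such limits and
$\tilde\vartheta=\vartheta_1-\vartheta_2$. The function
$\chi_R(n)\sg_\delta(\tilde\vartheta)=\chi_R(n)\sg_\delta(\chi_{2R}(n)\tilde\vartheta)$
is admissible in (G2). By \eqref{2.sg} and \eqref{3.fin},
$$
  \int_{\{n>0\}}n\chi_R(n)\,\tilde\vartheta\,\sg_\delta(\tilde\vartheta)
  \le CB(\delta+R^{-1}).
$$
Hence $\vartheta_1=\vartheta_2$ on $\{n>0\}$.

Consequently, the bounded functions $e_{ij}(t)=\int\min\{n,1\}|\theta_i-\theta_j|$ satisfy
$e_{ij}1_{\{E_i,E_j\le B\}}\to0$ for a.e.\ $t$ as $i,j\to\infty$. Since
$|\{E_j>B\}|\le C/B$, we infer that $e_{ij}\to0$ in $L^1(0,T)$. So a subsequence of
$(\theta_j)$ converges a.e.\ on $\{n>0\}\subset\Omega_T$ to some $\theta$. We set
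$\theta=\theta_L$ on $\{n=0\}$. By Fatou's lemma, $\liminf E_j\in L^1(0,T)$, and the
argument above gives (G1) and (G2).

Finally, $n_j\theta_j\to n\theta$ in $L^1(\Omega_T)$ and $V_j\rightharpoonup V$ in
$L^2(0,T;H^1)$. By \eqref{3.L2}, $\sqrt{n_j}\na V_j$ is bounded in $L^2(\Omega_T)$ and
$n_j\na V_j$ in $L^{4/3}(\Omega_T)$. Egorov's theorem identifies their weak limits as
$\sqrt n\na V$ and $n\na V$. This gives \eqref{1.v} and (G3). \qed


\section{Proof of Theorem \ref{thm.bd}}\label{sec.bd}

Let again $(n,\theta,V)$ be the solution from Lemma \ref{lem.app}, and $w=\hat n$. Now
$K$ is fixed. We have $\kappa(w,\theta)\asymp1$ in case (a) and $\kappa(w,\theta)\asymp w$
in case (b). We set $k_0=\underline n$ in case (a) and $k_0=\min\{\underline n,n_*\}$ in
case (b).

{\em Step 1: Entropies that are singular at vacuum.}
Consider case (b), and let $b(\theta)=\kappa_0\theta^\beta$. Let $q=1$, or let $q=2$ and
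assume \eqref{1.ratio}. Then there is $\omega>0$ with $4\omega^2>\beta(q-\beta)$ and
$\omega\log(M/m)<\pi$. We define $g\in C^1([m,M])$ by
$$
  1+b(\theta)g(\theta)
  =\frac2q\bigg(\beta-2\omega\tan\Big(\omega\log\frac\theta{\sqrt{mM}}\Big)\bigg).
$$
Differentiation shows that $g$ solves the Riccati equation
\begin{equation}\label{4.ric}
  -\theta bg'=\frac q4(1+bg)^2+\frac{4\omega^2-\beta(q-\beta)}q .
\end{equation}

Let $\eps<k\le k_0$ and $v=\min\{w/k,1\}$. Define the continuous function $F\le0$ by
$F=0$ on $[k,\infty)$ and $F'(z)=\mu k^{-2}(\hat z/k)^{-q-1}$ for $z<k$. Here $\mu=q$ for
$z>\eps$, and $\mu=\mu_0\in(0,1]$ is a small constant for $z\le\eps$. With
$H_q(z)=\int_k^zF(s)ds\ge0$, we have
\begin{equation}\label{4.H}
  v^{-q}-1\le k|F(n)|\le2v^{-q},\quad|H_1(n)+\log v|\le2,\quad
  \frac1v-2\le H_2(n)\le\frac3v .
\end{equation}
For a Lipschitz function $\varphi(x)$, we test \eqref{1.n} with $F(n)\varphi^2$ and
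\eqref{2.t} with $F(n)g(\theta)\varphi^2$. The sum is
\begin{align*}
  \frac d{dt}\int H_q(n)\varphi^2+\int_{\{n<k\}}Q\varphi^2
  &=-\int n\na V\cdot\na F(n)\,\varphi^2
  -2\int F\varphi\,(J+\kappa g\na\theta)\cdot\na\varphi\\
  &\quad-\frac1\tau\int w(\theta-\theta_L)Fg\varphi^2,
\end{align*}
where $Q=(\theta\na n+(n+\kappa g)\na\theta)\cdot\na F(n)+\kappa Fg'|\na\theta|^2$.
On $\{n<k\}$ we have $\kappa=kvb$. With $\xi=\na n/w$, \eqref{4.H} gives
$$
  Q\ge v^{1-q}\Big(\mu\theta|\xi|^2+\mu\Big(\frac nw+bg\Big)\xi\cdot\na\theta
  +b|g'||\na\theta|^2\Big)-vb|g'||\na\theta|^2 .
$$
The quadratic form in the large parentheses is uniformly positive definite. For $n>\eps$
this follows from \eqref{4.ric}, and for $n\le\eps$ it holds if $\mu_0$ is small.
Moreover, $w|F|\le2v^{1-q}$ and $w|\na F(n)|\le2v^{1-q}|\xi|$. By Young's inequality,
\begin{align}
  \frac d{dt}\int H_q(n)\varphi^2
  &+c\int_{\{n<k\}}v^{1-q}\big(|\na\log v|^2+|\na\theta|^2\big)\varphi^2\label{4.ent}\\
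  &\le C\int v^{1-q}\big(|\na\varphi|^2+(1+|\na V|^2)\varphi^2\big)
  +\frac Ck\int w|\na\theta|^2\varphi^2,\nonumber
\end{align}
with constants independent of $k$.

We can now prove the first assertion of the theorem. The functions $n$, $\log w$, and
$\theta$ are bounded in $L^2(0,T;H^1)$. In case (a), this follows from \eqref{3.XY}. In
case (b), we also use \eqref{4.ent} with $q=1$, $k=k_0$, and $\varphi=1$. Hence $\pa_tn$ is
bounded in $L^2(0,T;\HH')$, and the limit density of Section \ref{sec.gen} is positive
a.e. Thus both $n_j$ and $\theta_j$ converge a.e.\ in $\Omega_T$, and the limit is a weak
solution.

In the remaining steps we assume (A5) and, in case (b), \eqref{1.ratio}. All constants
depend only on the quantities listed in the theorem.

{\em Step 2: An elliptic estimate.}
For $x\in\overline\Omega$, we write $B_r=B_r(x)$ and $\Omega_r=\Omega\cap B_r$. There is
$N\ge2$ such that, for $r\le3\diam\Omega$, we have $|\Omega_r|\asymp r^d$ and
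\begin{equation}\label{4.poi}
  \int_{\Omega_r}|\psi|\le Cr\int_{\Omega_{Nr}}|\na\psi|
\end{equation}
in each of two situations: $\psi$ vanishes on a fixed fraction of $\Omega_r$ (on which
$C$ depends), or $\dist(x,\Gamma_D)\le r/2$ and $\psi=0$ on $\Gamma_D\cap B_{Nr}$. For
small $r$, this is the Poincar\'e inequality on a ball or, in the charts of (A5), on a
half-ball. For the other radii, $\Omega_{Nr}=\Omega$ if $N$ is large. We also use Nash's
inequality $\|\psi\|_2^{2+4/d}\le C\|\psi\|_{H^1}^2\|\psi\|_1^{4/d}$ and its consequence
\begin{equation}\label{4.fk}
  \|\psi\|_2^2\le C|\{\psi\neq0\}|^{2/d}\|\psi\|_{H^1}^2,\qquad\psi\in H^1(\Omega).
\end{equation}

\begin{lemma}\label{lem.ell}
Let $W$ be measurable with $0<\inf W\le\sup W<\infty$ and
\begin{equation}\label{4.A2}
  \int_{\Omega_r}W\int_{\Omega_r}W^{-1}\le Br^{2d}\qquad
  \mbox{for all }x\in\overline\Omega,\ r>0 .
\end{equation}
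Let $u\in u_D+\HH$ solve $-\diver(A\na u)=f$ in $\HH'$, where $W/B\le A\le BW$,
$|f|\le BW$, and $\|u\|_\infty+\|u_D\|_{W^{1,\infty}}\le B$. Then there are
$\alpha\in(0,1)$ and $C$, depending only on $B$, $\Omega$, $\Gamma_D$, such that
\begin{equation}\label{4.form}
  \int W|\na u|^2\psi^2\le C\int W\big(\rho^{2\alpha}|\na\psi|^2
  +\rho^{2\alpha-2}\psi^2\big)
\end{equation}
for $0<\rho\le1$ and $\psi\in H^1(\Omega)\cap L^\infty(\Omega)$. For $\rho=1$, condition
\eqref{4.A2} is not needed.
\end{lemma}

\begin{proof}
For $\rho=1$, test with $(u-u_D)\psi^2$. For the general case, we first prove a H\"older
estimate. We use the weak Harnack inequality (\cite{FKS82}; see also
\cite[Chapters 3 and 15]{HKM93}): if $W$ is an $A_2$ weight and $h\ge0$ is a
supersolution in $B_{2r}$ of a divergence-form equation whose symmetric matrix has
eigenvalues comparable to $W$, then
$(\int_{B_r}h^sW/\int_{B_r}W)^{1/s}\le C\inf_{B_r}h$ for some $s>0$. The constants depend
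only on the dimension, the $A_2$ constant, and the comparison constants.

After enlarging $N$, this has the following consequence for small $r$. Let $h\ge0$ satisfy
$\int A\na h\cdot\na\phi\ge-B\int W\phi$ for all $0\le\phi\in H^1(\Omega)$ supported in
$B_{Nr}$. Then
\begin{equation}\label{4.wh}
  h\ge l\mbox{ on half of }\Omega_r\quad\Longrightarrow\quad
  l\le C\big(\inf\nolimits_{\Omega_r}h+r^2\big).
\end{equation}
Indeed, near $\pa\Omega$ we flatten the boundary and reflect evenly. The weight is then
$A_2$ on a cube and extends to an $A_2$ weight on $\R^d$ by repeated reflection. The
right-hand side is removed by passing to $h(x)+C(C'r^2-x_{d+1}^2)$, with coefficient $W$
in the new direction. Finally, by \eqref{4.A2} and the Cauchy--Schwarz inequality, a fixed
fraction of a ball carries a fixed fraction of its weight.

If $B_{Nr}\cap\Gamma_D=\emptyset$, we apply \eqref{4.wh} to $\sup_{\Omega_{Nr}}u-u$ or to
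$u-\inf_{\Omega_{Nr}}u$ and find
$$
  \operatorname{osc}_{\Omega_r}u\le(1-c)\operatorname{osc}_{\Omega_{Nr}}u+Cr^2 .
$$
If $x\in\overline{\Gamma_D}$, let $R=2Nr$, $u_+=(u-\sup_{\Omega_R}u_D)^+$,
$l=\sup_{\Omega_R}u_++r^2$, and $h=l-u_+\ge r^2$. Testing with $\min\{u_+/\delta,1\}\phi$ and
letting $\delta\to0$, we see that $h$ is a supersolution in $B_R$ in the above sense. The
test function $\varphi^2/h$, with a cut-off $\varphi$, gives
$\int_{\Omega_{Nr}}W|\na\log h|^2\le Cr^{-2}\int_{\Omega_R}W$. By \eqref{4.A2},
$\int_{\Omega_{Nr}}|\na\log h|\le Cr^{d-1}$. Since $h=l$ on $\Gamma_D\cap B_R$,
\eqref{4.poi} shows that $h\ge cl$ on half of $\Omega_r$. We apply \eqref{4.wh}, argue in
the same way for $-u$, and obtain
$$
  \sup_{\Omega_r}|u-u_D(x)|\le(1-c)\sup_{\Omega_R}|u-u_D(x)|+Cr .
$$
Iterating these two decay estimates gives $\|u\|_{C^\alpha(\overline\Omega)}\le C$, and
$u=u_D$ on $\overline{\Gamma_D}$.

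Now cover $\overline\Omega$ by balls $B_\rho(x_i)$, $x_i\in\overline\Omega$, whose doubles have
bounded overlap, with cut-off functions $\zeta_i$. Let $u_i=u_D$ if $B_{2\rho}(x_i)$ meets
$\Gamma_D$, and $u_i=u(x_i)$ otherwise. Then $|u-u_i|\le C\rho^\alpha$ on this ball. The test
function $(u-u_i)\zeta_i^2\psi^2$ gives
$$
  \int W|\na u|^2\zeta_i^2\psi^2
  \le C\int W\big(\zeta_i^2\psi^2+\rho^{2\alpha}|\na(\zeta_i\psi)|^2\big),
$$
and we sum over $i$.
\end{proof}

Since $n\le K$, the potential is bounded, and the lemma applies to $V$ with $W=1$. In case
(a), it also applies to $\theta$ with $W=1$. In case (b), we may so far use it for $\theta$
only with $W=w$ and $\rho=1$. In Steps 3 and 4 we consider case (b) and show that $w(t)$
satisfies \eqref{4.A2}.

{\em Step 3: Local estimates.}
Let $r\le\diam\Omega$ and $R=4Nr$. Let $0\le\varphi\le1$ be supported in $B_R$, with
$|\na\varphi|\le2/r$. In \eqref{4.ent}, we apply \eqref{4.form} to $V$ with
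$\psi=v^{(1-q)/2}\varphi$ and small $\rho$, and to $\theta$ with $\psi=\varphi$ and $\rho=1$.
For $q=1,2$, this gives
\begin{equation}\label{4.low}
  \frac d{dt}\int H_q(n)\varphi^2+c\int v^{1-q}|\na\log v|^2\varphi^2
  \le\frac C{r^2}\int_{\Omega_R}\Big(v^{1-q}+\frac wk\Big).
\end{equation}
We set $n(t)=n_I$ for $t<0$. Then $v=1$ for $t\le0$, and \eqref{4.low} holds on
$(-\infty,T)$.

Next, let $u=n+\eps\in[w,2w]$, $1<p<2$, and $\varphi=0$ on $\Gamma_D$. Testing \eqref{1.n}
with $u^{p-1}\varphi^2$ gives
\begin{align*}
  \frac1{p(p-1)}\frac d{dt}\int u^p\varphi^2&+\frac m2\int u^{p-2}|\na u|^2\varphi^2\\
  &\le C\int u^p\big(|\na\theta|^2+|\na V|^2\big)\varphi^2+C_p\int u^p|\na\varphi|^2,
\end{align*}
where $C$ is independent of $p$. By \eqref{4.form} with $\rho=1$ and
$\psi=u^{(p-1)/2}\varphi$,
$$
  \int u^p|\na\theta|^2\varphi^2\le C(p-1)^2\int u^{p-2}|\na u|^2\varphi^2
  +C\int u^p(|\na\varphi|^2+\varphi^2).
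$$
We fix $p$ close to one and absorb the term with $\na V$ as before. For $t>0$, we obtain
\begin{equation}\label{4.up}
  \frac d{dt}\int u^p\varphi^2+c\int|\na(u^{p/2}\varphi)|^2
  \le\frac C{r^2}\int_{\Omega_R}u^p .
\end{equation}

The next lemma improves a given bound for $1/w$. It is a variant of the logarithmic
argument in Moser's proof of the Harnack inequality \cite{Mos71}.

\begin{lemma}\label{lem.gr}
Let $r\le\diam\Omega$, $R=4Nr$, $0<k\le k_0$, $\Lambda\ge e$, and $t-3r^2\le t_0<t\le T$.
Assume that
$$
  \int_{\Omega_R}\frac{w(s)}k\le Br^d,\qquad\int_{\Omega_R}\frac k{w(s)}\le B\Lambda r^d
  \qquad\mbox{for }s\in[t_0,t].
$$
Let $\mathcal T\subset[t_0,t-r^2/B]$ have measure at least $r^2/B$. Assume that
$\dist(x,\Gamma_D)\le r$, or that $|\{w(s)\ge k\}\cap\Omega_{2r}|\ge r^d/B$ for all
$s\in\mathcal T$. Then
$$
  \int_{\Omega_r}\frac k{w(t)}\le C(B)\,\Lambda(\log\Lambda)^{-1/d}r^d .
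$$
\end{lemma}

\begin{proof}
We may assume $k>\eps$, since otherwise $k/w\le1$. By \eqref{4.H} and Jensen's inequality,
$\int_{\Omega_R}H_1(n(t_0))\le Cr^d\log\Lambda$. We integrate \eqref{4.low} with $q=1$ and
$\varphi=1$ on $B_{3Nr}$ and find a time $s_1\in\mathcal T$ with
$$
  \int_{\Omega_{3Nr}}|\na\log v(s_1)|^2\le Cr^{d-2}\log\Lambda .
$$
By \eqref{4.poi}, $\int_{\Omega_{3r}}|\log v(s_1)|\le Cr^d\sqrt{\log\Lambda}$. Using
\eqref{4.low} again, with a cut-off between $B_{2r}$ and $B_{3r}$, we get the same bound on
$\Omega_{2r}$ for all $s\in[s_1,t]$. Hence
$$
  |\{1/v(s)>\sqrt\Lambda\}\cap\Omega_{2r}|\le Cr^d(\log\Lambda)^{-1/2},\qquad s\in[s_1,t].
$$
Now let $\varphi$ be a cut-off between $B_r$ and $B_{2r}$, $y=\int H_2(n)\varphi^2$, and
$\eta=(\log\Lambda)^{-1/d}$. Inequality \eqref{4.fk} for
$\psi=(v^{-1/2}-\Lambda^{1/4})^+\varphi$ gives
$$
  y\le C\sqrt\Lambda\,r^d
  +C\eta r^2\Big(\int v^{-1}|\na\log v|^2\varphi^2+\Lambda r^{d-2}\Big).
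$$
Since $\sqrt\Lambda\le C\eta\Lambda$, \eqref{4.low} with $q=2$ implies
$y'+cy/(\eta r^2)\le C\Lambda r^{d-2}$ on $(s_1,t)$. As $y(s_1)\le C\Lambda r^d$ and
$t-s_1\ge r^2/B$, we conclude that $y(t)\le C\eta\Lambda r^d$. The claim follows from
\eqref{4.H}.
\end{proof}

{\em Step 4: The density is an $A_2$ weight.}
For $x\in\overline\Omega$, $t\le T$, and $r>0$, let
$\varrho=\min\{\dist(x,\Gamma_D),\sqrt{t^+}\}$ and
$$
  I(x,t,r)=r^{-d}\int_{\Omega_r}\frac1{w(t)},\qquad
  S(x,t,r)=\max_{t-r^2\le s\le t}\Big(r^{-d}\int_{\Omega_r}u(s)^p\Big)^{1/p}.
$$
We have $S\le C$ and $I\le C/\eps$. So the numbers
$$
  \Lambda_1=\max\Big\{e,\ \sup_{r\ge\varrho}I\Big\},\qquad\Lambda_2=\max\{e,\ \sup SI\},
$$
with suprema over $(x,t,r)$, are finite. We bound them independently of $\eps$.

For $\Lambda_1$ it suffices to consider $\varrho\le r\le\diam\Omega$. Lemma \ref{lem.gr}
applies with $k=k_0$, $\Lambda=\Lambda_1$, $t_0=t-3r^2$, and $\mathcal T=[t_0,t-r^2]$.
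Indeed, $\varrho$ is nondecreasing in $t$, and either $\dist(x,\Gamma_D)\le r$ or
$\mathcal T\subset(-\infty,0]$. Therefore
$\Lambda_1\le e+C\Lambda_1(\log\Lambda_1)^{-1/d}$, which means that $\Lambda_1\le C$.

For $\Lambda_2$, we pass to a scale on which $S$ is doubling. This device comes from the
theory of backward Harnack inequalities; see Safonov and Yuan \cite{SaYu99}. Fix $(x,t,r)$
and let $R=4Nr$. We always have $I(r)\le(4N)^dI(R)$. If $R\ge\varrho$, this gives $SI\le C$.
If $R<\varrho$ and $S(R)>(4N)^dS(r)$, then $S(r)I(r)\le S(R)I(R)$, and we replace $r$ by $R$.
After finitely many replacements, only the case
$$
  R<\varrho,\qquad S(x,t,R)\le(4N)^dS,\quad\mbox{where }S=S(x,t,r),
$$
remains. Let the maximum defining $S$ be attained at $t_1$, and let $z=u^{p/2}\varphi$ with
a cut-off between $B_r$ and $B_{2r}$. On $[t-2r^2,t]$, the right-hand side of \eqref{4.up}
is at most $CS^pr^{d-2}$. Hence, for a small constant $\sigma$ and $t_0=t_1-\sigma r^2$,
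$$
  \|z(s)\|_2^2\ge\tfrac12S^pr^d\ \mbox{ for }s\in[t_0,t_1],\qquad
  \int_{t_0}^{t_1}\|z\|_{H^1}^2ds\le CS^pr^d .
$$
So $\|z\|_{H^1}^2\le CS^pr^{d-2}$ on a set $\mathcal T\subset[t_0,t_0+\sigma r^2/2]$ of
measure at least $\sigma r^2/4$. Let $k=c_0S$, with $c_0$ so small that $k\le k_0$ and
that $\psi=(z-(2k)^{p/2})^+$ satisfies $\|\psi\|_2\ge\frac12\|z\|_2$ on $\mathcal T$. By
\eqref{4.fk}, $|\{\psi\neq0\}|\ge cr^d$ at these times, and $w>k$ where $\psi\neq0$.

For $s\in[t_0,t]$, we have $\int_{\Omega_R}w(s)\le CSr^d$. We also have $S(x,s,R)\ge cS$,
because $t_0\in[s-R^2,s]$, and thus $kI(x,s,R)\le C\Lambda_2$. Lemma \ref{lem.gr} now gives
$SI(x,t,r)\le C\Lambda_2(\log\Lambda_2)^{-1/d}$. Taking the supremum, we find
$\Lambda_2\le C+C\Lambda_2(\log\Lambda_2)^{-1/d}$, so that $\Lambda_2\le C$. By H\"older's
inequality, $w(t)$ satisfies \eqref{4.A2}, uniformly in $t$ and $\eps$.

{\em Step 5: Positive lower bound.}
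We treat both cases by a Moser--Alikakos iteration \cite{Ali79}. We now set
$v=\min\{(n+\eps)/k_0,1\}$, $\xi=\na\log v$, and $z=v^{-q/2}$ for $q\ge0$. We apply Lemma
\ref{lem.ell} with $W=1$ and $\psi=z$, except for $\theta$ in case (b), where we take
$W=w\asymp v$ and $\psi=zv^{-1/2}$. This gives
\begin{equation}\label{4.small}
  \int z^2\big(|\na\theta|^2+|\na V|^2\big)
  \le C\rho^{2\alpha}(q+1)^2\int z^2|\xi|^2+C\rho^{-2}\int z^2 .
\end{equation}
Let $G_0=v-1-\log v$ and $G_q=v^{-q}-1-q(1-v)$ for $q\ge1$. These functions are
nonnegative and vanish at $t=0$ and on $\Gamma_D$. By \eqref{1.n},
$$
  \frac d{dt}\int G_q
  +q(q+1)\int z^2\Big(\theta\xi+\frac n{n+\eps}\na(\theta+V)\Big)\cdot\xi=0,
$$
where the factor $q(q+1)$ is replaced by one if $q=0$. We use Young's inequality and
\eqref{4.small} with $\rho^{2\alpha}=c(q+1)^{-2}$. With a fixed exponent $\mu_1$, we obtain
$$
  \frac d{dt}\int G_0+c\int|\xi|^2\le C,\qquad
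  \frac d{dt}\int G_q+c\|z\|_{H^1}^2\le Cq^{\mu_1}\|z\|_2^2\quad(q\ge1).
$$
The first inequality and the Poincar\'e inequality give $\sup_t\int|\log v|\le C$. For $q=1$
it follows that $|\{z>l\}|\le C/\log l$. Then \eqref{4.fk}, applied to $(z-l)^+$ with large
$l$, yields $\|z\|_2^2\le\delta\|z\|_{H^1}^2+C_\delta$. Since $z^2-1-q\le G_q\le z^2$, the
numbers $y_q=\sup_t\int v^{-q}$ satisfy $y_1\le C$. For $q\ge2$, Nash's inequality gives
$$
  \frac d{dt}\int G_q+c\int G_q\le Cq^{\mu_2}\|z\|_1^2,\qquad\mbox{hence}\quad
  y_q\le Cq^{\mu_2}y_{q/2}^2,
$$
with a fixed $\mu_2\ge1$. Taking $q=2^j$, we see that $y_q^{1/q}$ stays bounded. Thus
$n+\eps\ge2k_*$ with $k_*>0$ independent of $\eps$ and $T$. For $\eps<k_*$, we have
$\hat n=n\ge k_*$, and the approximate solution solves \eqref{1.n}--\eqref{1.bc}. \qed


\section{Proof of Theorem \ref{thm.un}}\label{sec.un}

Let $(n_i,\theta_i,V_i)$, $i=1,2$, be weak solutions with $\inf n_i>0$. We set
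$\tilde n=n_1-n_2$, $\tilde\theta=\theta_1-\theta_2$, $\tilde V=V_1-V_2$,
$\kappa_i=\kappa(n_i,\theta_i)$, and $G=1+|\na\theta_1|+|\na V_1|$. Lemma \ref{lem.ell} with
$W=1$ and $\rho=\|\psi\|_2/\|\psi\|_{H^1}$ shows that
\begin{equation}\label{5.G}
  \int G^2\psi^2\le C\|\psi\|_{H^1}^{2-2\alpha}\|\psi\|_2^{2\alpha}.
\end{equation}
By \cite[Theorem 1]{Gro89}, uniformly elliptic mixed problems on regular sets satisfy
$W^{1,p_0}$ estimates for some $p_0>2$ depending on the set and the ellipticity bounds.
Hence $G\in L^\infty(0,T;L^{p_0}(\Omega))$.

{\em Step 1: Estimate of $\tilde\theta$ and $\tilde V$.}
We claim that, for some $p\in(2,\infty)$ and a.e.\ $t$,
\begin{equation}\label{5.sup}
  \|\tilde\theta\|_\infty+\|\tilde V\|_\infty\le C_1\|\tilde n\|_p .
\end{equation}
For $\tilde V$ this is standard if $p>d$. For $\phi\in\HH$, we have
\begin{equation}\label{5.diff}
  \int\Big(\kappa_2\na\tilde\theta\cdot\na\phi+\frac{n_2}\tau\tilde\theta\phi\Big)
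  =-\int\Big((\kappa_1-\kappa_2)\na\theta_1\cdot\na\phi
  +\frac{\tilde n}\tau(\theta_1-\theta_L)\phi\Big),
\end{equation}
and $|\kappa_1-\kappa_2|\le Ch$ with $h=|\tilde n|+|\tilde\theta|$. Let $d\mu=G^2dx$,
$l\ge0$, $A_l=\{\tilde\theta>l\}$, and $\phi=(\tilde\theta-l)^+$. Then
$\|\phi\|_{H^1}^2\le C\int_{A_l}h^2d\mu$. By \eqref{5.G} and \eqref{4.fk}, for $l'>l$ and
$p_1>\max\{2,d/\alpha\}$,
$$
  (l'-l)^2\mu(A_{l'})\le C\mu(A_l)^{2\alpha/d}\|\phi\|_{H^1}^2
  \le C\mu(A_l)^{1+2\alpha/d-2/p_1}\|h\|_{L^{p_1}(\mu)}^2 .
$$
The last exponent of $\mu(A_l)$ exceeds one. Stampacchia's iteration, applied to
$\pm\tilde\theta$, gives $\|\tilde\theta\|_\infty\le C\|h\|_{L^{p_1}(\mu)}\le C\|h\|_p$ with
$p=p_1p_0/(p_0-2)$. By interpolation,
$\|\tilde\theta\|_\infty\le C(\|\tilde n\|_p+\|\tilde\theta\|_1)$. Finally,
$\phi=\sg_\delta(\tilde\theta)$ in \eqref{5.diff} gives, as in \eqref{2.sg},
$$
  \|\tilde\theta\|_1\le C\delta+\frac C\delta\int(\delta^2+\tilde n^2)d\mu+C\|\tilde n\|_1 .
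$$
Letting $\delta\downarrow\|\tilde n\|_p$, we obtain \eqref{5.sup}.

{\em Step 2: Estimate of $\tilde n$.}
Suppose that the solutions differ. After a shift in time, $\tilde n(0)=0$ and
$\max_{[0,t_1]}\|\tilde n\|_p>0$ for every $t_1>0$. With $\gamma\in(0,1)$ to be chosen, we set
$$
  \eta=\frac{C_1}\gamma\max_{[0,t_1]}\|\tilde n\|_p,\qquad u=\frac{\tilde n}\eta,\qquad
  y=n_1-n_D .
$$
Then $|\tilde\theta|+|\tilde V|\le\gamma\eta$ on $(0,t_1)$, and
$$
  \pa_tu=\diver(\theta_2\na u+f),\qquad
  \eta f=\tilde\theta\na n_1+\tilde n\na(\theta_1+V_1)+n_2\na(\tilde\theta+\tilde V).
$$
The constants below are independent of $\gamma$, $\eta$, and $t_1$. Let
$\Phi=(1+u^2)^{p/2}$ and $\Psi=(1+u^2)^{p/2-1}$. Then $\Phi''\asymp\Psi$,
$|\Phi'|\le p\sqrt{\Phi\Psi}$, and $|\na\sqrt\Phi|^2+|\na\sqrt\Psi|^2\le C\Psi|\na u|^2$. We
abbreviate
$$
  \mathcal A=\int\Psi|\na u|^2,\qquad\mathcal B=\int\Phi|\na n_1|^2,\qquad
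  \mathcal R=\int\Phi G^2 .
$$
We test \eqref{5.diff} with $\tilde\theta\Psi$ and the difference of the Poisson equations
with $\tilde V\Psi$. This gives
$\int\Psi(|\na\tilde\theta|^2+|\na\tilde V|^2)\le C\eta^2(\gamma^2\mathcal A+\mathcal R)$.
Hence $\int\Psi|f|^2\le C\gamma^2(\mathcal A+\mathcal B)+C\mathcal R$, and
\begin{equation}\label{5.a}
  \frac d{dt}\int\Phi\le-c\mathcal A+C\gamma^2(\mathcal A+\mathcal B)+C\mathcal R .
\end{equation}
The term $\mathcal B$ is controlled by the equation for $n_1$, whose flux is
$J_1=\theta_1\na n_1+O(G)$. Since $y$, $\na n_D$, and $\pa_tn_D$ are bounded,
\begin{align}
  \frac d{dt}\int\Phi y^2
  &=-\int(\theta_2\na u+f)\cdot\na(\Phi'y^2)-2\int J_1\cdot\na(\Phi y)
  -2\int\Phi y\,\pa_tn_D\nonumber\\
  &\le-m\mathcal B+C(\mathcal A+\gamma^2\mathcal B+\mathcal R).\label{5.b}
\end{align}
By \eqref{5.G}, $\mathcal R\le\delta\mathcal A+C_\delta\int\Phi$. We add $\sigma$ times
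\eqref{5.b} to \eqref{5.a} and choose first $\sigma$, then $\gamma$ and $\delta$ small. The
result is $\frac d{dt}\int\Phi(1+\sigma y^2)\le C\int\Phi$. Since $\Phi\ge1+|u|^p$ and
$u(0)=0$,
$$
  \|u(t)\|_p^p\le e^{Ct}\int(1+\sigma y(0)^2)-\int(1+\sigma y(t)^2),\qquad0\le t\le t_1 .
$$
The right-hand side does not depend on $t_1$ and tends to zero as $t\to0$. For small $t_1$,
this contradicts $\max_{[0,t_1]}\|u\|_p=\gamma/C_1$. \qed


\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We take $\lambda=\tau=1$, $D=0$, and $\Gamma_N=\emptyset$. If $W(x,t)$ is smooth with
$W_{xx}>0$, then
\begin{equation}\label{6.W}
  n=W_{xx},\qquad n\theta=W_t+\tfrac12W_x^2,\qquad V=-W
\end{equation}
solve \eqref{1.n} and \eqref{1.v}. We construct an almost self-similar $W$ and then read
off $\kappa$ from \eqref{1.t}. Fix $\delta=1/j$, with an integer $j\ge2$ so large that
$a=(1+2\delta)/\gamma$ satisfies $-1+4\delta<a<1$.

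{\em Step 1: The profile.}
We look for smooth functions $\Phi$ and $\Theta>0$ on $\R$ with $\Theta'>0$ and
\begin{equation}\label{6.ode}
  \Theta\Phi''=P>0,\qquad P:=\frac y2\Phi'-\Big(1+\frac a2\Big)\Phi .
\end{equation}
For a solution, $Z=\Phi'/P$ and $h=P-yP'$ satisfy
\begin{equation}\label{6.ric}
\begin{aligned}
  &Z'=\frac{2-yZ}{2\Theta}+\frac{1+a}2Z^2,\qquad
  \frac{P'}P=\frac y{2\Theta}-\frac{1+a}2Z,\\
  &h'=\frac y{2\Theta}\Big(h-\Big(1-a-\frac{y\Theta'}\Theta\Big)P\Big).
\end{aligned}
\end{equation}
For $\pm y\ge Y$, with $Y$ large, we set
$$
  \Phi_\pm=\frac{|y|^{2+a}}{(1+a)(2+a)}-|y|^a\pm|y|^{a-2\delta}.
$$
Then $P_\pm=|y|^a(1\mp(1+\delta)|y|^{-2\delta})$ and $\Phi_\pm''=|y|^a(1+O(y^{-2}))$. The
quotients $\Theta_\pm=P_\pm/\Phi_\pm''$ tend to one, and
$\Theta_\pm'\asymp|y|^{-1-2\delta}$. We extend them smoothly to $\R$, with values in
$[\frac12,2]$, with $\Theta_\pm'>0$, and with $y\Theta_+'/\Theta_+<1-a$ for $y\ge0$. We
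extend $\Phi_\pm$ as solutions of the linear equation in \eqref{6.ode}.

We have $Z_-(-Y)<0$. By \eqref{6.ric}, $Z_-$ cannot tend to $-\infty$ as $y$ increases to a
finite value, and $Z_-'\ge\frac12$ where $y\ge0\ge Z_-$. So $Z_-$ has a first zero $y_1$,
with $Z_-'(y_1)>0$, and $P_->0$ on a neighborhood of $(-\infty,y_1]$.

On the other side, $h_+(Y)>0$ since $a<1$. Let $(y_2,Y]\subset(0,Y]$ be maximal with
$P_+>0$. There $h_+'\le yh_+/(2\Theta_+)$, so $h_+\ge c>0$ and $(P_+/y)'=-h_+/y^2<0$. Hence
$y_2=0$ and $P_+(0)=h_+(0)>0$. Thus $P_+>0$ on a neighborhood of $[0,\infty)$.

The pair $\Phi^l(y)=\Phi_+(y/l)$, $\Theta^l(y)=l^2\Theta_+(y/l)$ solves the same equation,
with $Z^l(y)=l^{-1}Z_+(y/l)$. Fix a small closed interval $U$ around $y_1$, and $l>2$ so large
that $P_+(y/l)>0$ for $y\ge\min U$ and that $Z_--Z^l$ has opposite signs at the ends of $U$.
Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on
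$[1,\infty)$. For $y_0\in U$, set
$$
  \Theta=\Theta_-+\zeta\Big(\frac{y-y_0}\sigma\Big)(\Theta^l-\Theta_-).
$$
Then $\Theta'>0$. Let $\Phi$ solve the equation in \eqref{6.ode} with $\Phi=\Phi_-$ for
$y\le y_0$. By \eqref{6.ric}, $(Z-Z^l)(y_0+\sigma)=(Z_--Z^l)(y_0)+O(\sigma)$, and this
quantity is continuous in $y_0$. For small $\sigma$, it vanishes at some $y_0$. Then $\Phi$ is
a positive multiple of $\Phi^l$ for $y\ge y_0+\sigma$, and \eqref{6.ode} holds on $\R$. The
range of $\Theta$ is $(m,M):=(1,l^2)$.

{\em Step 2: The solution.}
Let $s=T-t$, $y=x/\sqrt s$, $r=\sqrt{x^2+s}$, and $\omega=s/r^2$. On $\{s>0,\ r<r_0\}$ we use
the coordinates $(\Theta,\varsigma)=(\Theta(y),\log r)$, which range over a half-strip. Let
$\Sy$ be the algebra of functions that are bounded together with all their derivatives in
these coordinates. We decrease $r_0$ whenever necessary.

Near $y=\pm\infty$, $\Theta$ is a smooth function of $|y|^{-2\delta}$ with nonzero derivative
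at zero, because $1/\delta$ is an integer. Hence $\omega^\delta$, $x/r$, $\omega^{1+a/2}\Phi$,
and
$$
  A=\omega^{a/2}\Phi'',\qquad E=\omega^{-\delta-1/2}\Theta',\qquad
  \omega^{-\delta}(\Theta-m)(M-\Theta)
$$
are smooth functions of $\Theta\in[m,M]$, and the last three are positive. We have
\begin{equation}\label{6.vf}
  r\pa_x=\omega^\delta E\pa_\Theta+\frac xr\pa_\varsigma,\qquad
  s\pa_s=-\frac x{2r}\omega^\delta E\pa_\Theta+\frac\omega2\pa_\varsigma .
\end{equation}
Thus $r\pa_x$ preserves $\Sy$ and $\omega\Sy$, and $s\pa_s$ maps $\Sy$ into $\omega^\delta\Sy$.

The function $W_0=s^{1+a/2}\Phi(y)\in r^{2+a}\Sy$ satisfies $\pa_x^2W_0=r^aA$ and, by
\eqref{6.ode}, $\pa_tW_0=r^aA\Theta$. We define $(n,\theta,V)$ by \eqref{6.W} with
$$
  W=W_0+\frac s2(\pa_xW_0)^2 .
$$
The added term lies in $\omega r^{4+2a}\Sy$. Differentiating its factor $s$ in time cancels
the term $\frac12(\pa_xW_0)^2$ in $n\theta$. Therefore $n-r^aA$ and $n\theta-r^aA\Theta$ lie in
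$\omega r^{2+2a}\Sy$, and
\begin{equation}\label{6.exp}
\begin{aligned}
  &\log n\in a\varsigma+\log A+\omega r^{2+a}\Sy,\qquad\theta\in\Theta+\omega r^{2+a}\Sy,\\
  &r\theta_x\in\omega^\delta(E+r^{2+a}\Sy).
\end{aligned}
\end{equation}
In particular, $n\asymp r^a$, $m<\theta<M$, and $\theta_x>0$. Since $a\neq0$, the map
$(\Theta,\varsigma)\mapsto(\theta,\log n)$ is a small Lipschitz perturbation of a bi-Lipschitz
map. So it is bi-Lipschitz onto its image.

{\em Step 3: The conductivity.}
Let $\theta_L=m$ for $x<0$ and $\theta_L=M$ for $x>0$, and define
$$
  f=s^{-\delta}n(\theta-\theta_L),\qquad R=\int_0^xf\,dx',\qquad
  k=\frac{s^\delta(1+R)}{\theta_x}.
$$
Then $(k\theta_x)_x=n(\theta-\theta_L)$. On each of the sets $\{\pm x>0\}$, the function
$r^{2\delta-a}f$ is of class $\Sy$. Hence $|f|\le Cr^{a-2\delta}$ and
$|s\pa_sf|\le Cs^\delta r^{a-4\delta}$. As $a-4\delta>-1$, integration gives
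$$
  |R|+|r\pa_xR|\le Cr^{1+a-2\delta},\qquad|s\pa_sR|\le C\omega^\delta r^{1+a-2\delta}.
$$
By \eqref{6.vf}, $\pa_\varsigma=x\pa_x+2s\pa_s$ and
$\omega^\delta E\pa_\Theta=\omega r\pa_x-2(x/r)s\pa_s$. Thus $R$ is small and Lipschitz in
$(\Theta,\varsigma)$. Since $a\gamma=1+2\delta$, \eqref{6.exp} shows that $\log(k/n^\gamma)$ is
bounded and Lipschitz in $(\Theta,\varsigma)$, and hence in $(\theta,\log n)$. We extend it to
a bounded Lipschitz function $L$ on $\R^2$ and set
$$
  \kappa(z,\theta)=z^\gamma e^{L(\theta,\log z)}.
$$
If $\gamma>1$, then $n\le1$ for small $r_0$. We choose $L=0$ for $z\ge2$, so that (A3) holds
for large $K$. If $\gamma<-1$, then $n\ge1$, and we replace $z$ by $\max\{z,1\}$ in the
definition of $\kappa$. In both cases, $\kappa$ satisfies (A2) and is locally Lipschitz for
$z>0$, and $\kappa(n,\theta)=k$. So \eqref{1.t} holds.

Finally, let $\Omega=(-r_0/2,r_0/2)$, $T=r_0^2/4$, and $n_I=n(\cdot,0)$. Let $n_D$, $\theta_D$,
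$V_D$ be the affine interpolants of the boundary values of $n$, $\theta$, $V$. By
\eqref{6.W} and \eqref{1.n}, $\pa_tV$ and $\pa_tn$ are bounded on $\pa\Omega\times(0,T)$.
Hence the data satisfy (A4) and the assumptions of Theorem \ref{thm.un} on the whole
interval $(0,T)$. Since $n(0,t)\asymp(T-t)^{a/2}$ and $a$ has the sign of $\gamma$, the theorem
follows. \qed


\begin{thebibliography}{99}

\bibitem{Ali79} N.~Alikakos. $L^p$ bounds of solutions of reaction-diffusion equations.
{\em Commun. Partial Differential Equations} 4 (1979), 827--868.

\bibitem{CaCh85} J.~Carrillo and M.~Chipot. On some nonlinear elliptic equations involving
derivatives of the nonlinearity. {\em Proc. Roy. Soc. Edinburgh Sect. A} 100 (1985),
281--294.

\bibitem{DGJ97} P.~Degond, S.~G\'enieys, and A.~J\"ungel. A system of parabolic equations
in nonequilibrium thermodynamics including thermal and electrical effects.
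{\em J. Math. Pures Appl.} 76 (1997), 991--1015.

\bibitem{FKS82} E.~Fabes, C.~Kenig, and R.~Serapioni. The local regularity of solutions of
degenerate elliptic equations. {\em Commun. Partial Differential Equations} 7 (1982),
77--116.

\bibitem{FJSZ21} G.~Favre, A.~J\"ungel, C.~Schmeiser, and N.~Zamponi. Existence analysis of
a degenerate diffusion system for heat-conducting fluids. arXiv:2008.05213.

\bibitem{Gro89} K.~Gr\"oger. A $W^{1,p}$-estimate for solutions to mixed boundary value
problems for second order elliptic differential equations. {\em Math. Ann.} 283 (1989),
679--687.

\bibitem{HKM93} J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio. {\em Nonlinear Potential
Theory of Degenerate Elliptic Equations}. Oxford University Press, 1993.

\bibitem{Jue09} A.~J\"ungel. {\em Transport Equations for Semiconductors}. Lecture Notes in
Physics 773, Springer, 2009.

\bibitem{JPR13} A.~J\"ungel, R.~Pinnau, and E.~R\"ohrig. Existence analysis for a simplified
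transient energy-transport model for semiconductors. {\em Math. Methods Appl. Sci.} 36
(2013), 1701--1712. arXiv:1206.5722.

\bibitem{LLW16} C.~Liu, Y.~Li, and S.~Wang. Asymptotic behavior of the solution to a 3-D
simplified energy-transport model for semiconductors. {\em J. Partial Differ. Equ.} 29
(2016), 71--88.

\bibitem{Mos71} J.~Moser. On a pointwise estimate for parabolic differential equations.
{\em Commun. Pure Appl. Math.} 24 (1971), 727--740.

\bibitem{PiSc00} M.~Pierre and D.~Schmitt. Blowup in reaction-diffusion systems with
dissipation of mass. {\em SIAM Review} 42 (2000), 93--106.

\bibitem{SaYu99} M.~Safonov and Y.~Yuan. Doubling properties for second order parabolic
equations. {\em Ann. of Math.} 150 (1999), 313--327.

\bibitem{ZaJu15} N.~Zamponi and A.~J\"ungel. Global existence analysis for degenerate
energy-transport models for semiconductors. {\em J. Differential Equations} 258 (2015),
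2339--2363.

\end{thebibliography}

\end{document}
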